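\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Short proofs of the transcendence tests]{Short proofs of the transcendence tests for Mahler functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Transcendence, Mahler functions, roots of unity}
\subjclass[2010]{Primary 11J91; Secondary 39A06, 30B40}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bell and Coons that a $k$-Mahler function is transcendental if its eigenvalue is not an integral power of $k$. The proof looks at a single root of unity. It needs neither the asymptotic theory of difference equations nor the rational--transcendental dichotomy. The second, universal, test of Bell and Coons contains that dichotomy, and we prove it too, by a brief and purely algebraic argument. Both tests are obtained in slightly stronger forms.
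\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\geqslant 2$. By a {\em $k$-Mahler function} we mean a series $F(z)=\sum_{n\geqslant0}f(n)z^n$ in $\C[[z]]$ that solves an equation
\begin{equation}\label{MFE}
a_0(z)F(z)+a_1(z)F(z^k)+\cdots+a_d(z)F(z^{k^d})=0,
\end{equation}
where $d\geqslant1$, the $a_i(z)$ are polynomials, and $a_d(z)$ is not the zero polynomial. We do not require $d$ to be minimal.

Mahler's method \cite{M1929} turns the transcendence of such functions into the transcendence of their values, so one wants to recognise which of them are transcendental over $\C(z)$. The basic result is the dichotomy of Nishioka \cite[Theorem 5.1.7]{N1996}: an algebraic Mahler function is rational. B\'ezivin \cite{B1994} reached the same conclusion for $D$-finite Mahler functions, and Bell, Coons, and Rowland \cite{BCR2013} gave another proof of both results.

Bell and Coons \cite{BC2017} built two transcendence tests on the dichotomy. For the first, they attach to \eqref{MFE} the {\em characteristic polynomial}
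$$p_F(\lambda):=a_0(1)\lambda^d+a_1(1)\lambda^{d-1}+\cdots+a_d(1).$$
When $F(z)$ converges in the open unit disc $\D$, a nonzero root $\lambda_F$ of $p_F$ is the {\em eigenvalue} of $F(z)$ if
\begin{equation}\label{eig}
F(z)=\frac{C(z)}{(1-z)^{\log_k\lambda_F}}(1+o(1))\qquad(z\to1^-),
\end{equation}
where $C(z)=C(z^k)$ is real-analytic and bounded away from $0$ and $\infty$ on $(0,1)$. Their main theorem \cite[Theorem 2]{BC2017} is part (i) of Figure~\ref{Fig1}. They state the test under the further assumptions that $a_0(1)a_d(1)\neq0$ and that $p_F$ has distinct roots, which we shall not need.

\begin{figure}[ht]
\hrule\smallskip
\begin{flushleft}
\textbf{The eigenvalue test.}
\smallskip

A nonzero solution $F(z)$ of \eqref{MFE} that converges in $\D$ is transcendental over $\C(z)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\lambda_F$ exists and does not belong to $\{k^m:m\in\Z\}$;
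\item[(ii)] $p_F$ has no root in $\{k^m:m\in\Z\}$.
\end{enumerate}
\end{flushleft}
\smallskip\hrule
\caption{The first test of Bell and Coons.}\label{Fig1}
\end{figure}

The original proof of this test has two substantial inputs: Evgrafov's theorem \cite{E1958} on Poincar\'e difference equations, and B\'ezivin's theorem. In this note we remove both. The test only requires that an algebraic Mahler function be meromorphic at $z=1$, and this can be read off at one well-chosen root of unity.

The second test is shown in Figure~\ref{Fig2}. Bell and Coons take the particular value $\kappa=\lfloor B\rfloor+\lfloor H/(k^d-k^{d-1})\rfloor+1$; the middle term turns out to be unnecessary. Here the dichotomy is part of the statement, so it cannot be avoided. We prove it by averaging over roots of unity, with no use of convergence, singularities, or ramification.

\begin{figure}[ht]
\hrule\smallskip
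\begin{flushleft}
\textbf{The universal test.}
\smallskip

Given a solution $F(z)\in\C[[z]]$ of \eqref{MFE}, put $H:=\max_i\deg a_i(z)$ and
$$B:=\frac{H}{k^d-k^{d-1}-\cdots-1}=\frac{H(k-1)}{k^{d+1}-2k^d+1}.$$
Take any integer $\kappa>B$, put $N:=H+\kappa(1+k+\cdots+k^d)$, and let
$$\mathbf{M}:=\big(f(i+j)\big)_{0\leqslant i\leqslant\kappa,\ 0\leqslant j\leqslant N}.$$
Then $F(z)$ is transcendental if $\mathbf{M}$ has rank $\kappa+1$, and rational if not.
\end{flushleft}
\smallskip\hrule
\caption{The second test of Bell and Coons.}\label{Fig2}
\end{figure}

Section~\ref{sec2} is the complete proof of the eigenvalue test. Section~\ref{sec3}, which is independent of it, treats the universal test. Section~\ref{sec4} gives examples, including one for which $p_F$ has distinct nonzero roots but no eigenvalue exists. Results of \cite{BC2017} are quoted from its arXiv version.

\begin{remark}
The closest earlier arguments are in \cite{BCR2013}. There the functional equation is used to move non-polar singularities around the unit circle, and Section~\ref{sec2} is a one-step form of that idea. What we save is the rest of their proof of the dichotomy: Dumas's structure theorem, the continuation to the whole plane, the finiteness of the set of poles, and the growth estimate at infinity. The span of the $F(z^{k^n})$, and rotations by $k^n$th roots of unity, also appear in \cite{BCR2013}, in the proof of Rand\'e's theorem on natural boundaries. In Section~\ref{sec3} we combine these rotations with a Liouville inequality. We have not found that proof of the dichotomy elsewhere. The others known to us study singularities or branch points (see also \cite{R2018}) or, in Brechler's recent work in several variables \cite{Br2026}, invoke an arithmetic theorem of P\'olya--Carlson type.
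\end{remark}

\section{Eigenvalues of algebraic Mahler functions}\label{sec2}

Say that a holomorphic function $G(z)$ on $\D$ {\em continues holomorphically (meromorphically) across} a point $\zeta$ of the unit circle if, for some open disc $U$ centred at $\zeta$, it agrees on $U\cap\D$ with a function holomorphic (meromorphic) on $U$.

Recall that an algebraic $G(z)$ continues holomorphically across all but finitely many points of the circle. Indeed, let $A(z,Y)$ be an irreducible polynomial with $A(z,G(z))=0$, and suppose that neither its leading coefficient nor its discriminant in $Y$ vanishes at $\zeta$. By the implicit function theorem, the roots of $A(z,Y)$ are holomorphic functions on a small disc $U$ about $\zeta$, and $G(z)$ equals one of them on the connected set $U\cap\D$. This is all that we use about algebraic functions.

\begin{theorem}\label{mero}
An algebraic $k$-Mahler function $F(z)$ that converges in $\D$ continues meromorphically across $1$.
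\end{theorem}

\begin{proof}
By \eqref{MFE} and induction on $n$, every $F(z^{k^n})$ is a $\C(z)$-linear combination of the $d$ algebraic functions $F(z),\ldots,F(z^{k^{d-1}})$. These have only finitely many exceptional points on the circle, so for $n$ large there is a $k^n$th root of unity $\zeta$ across which they all continue holomorphically. Hence $F(z^{k^n})$ continues meromorphically across $\zeta$. The map $z\mapsto z^{k^n}$ takes a neighbourhood of $\zeta$ biholomorphically to a neighbourhood of $1$, and $z^{k^n}\in\D$ exactly when $z\in\D$. So $F(z)$ continues meromorphically across $1$.
\end{proof}

The main theorem of Bell and Coons follows by computing one limit in two ways.

\begin{theorem}\label{main}
Let $F(z)$ be a nonzero $k$-Mahler function that converges in $\D$. Suppose that {\rm (i)} $\lambda_F$ exists and is not an integral power of $k$, or that {\rm (ii)} no integral power of $k$ is a root of $p_F$. Then $F(z)$ is transcendental over $\C(z)$.
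\end{theorem}

\begin{proof}
Assume that $F(z)$ is algebraic. By Theorem~\ref{mero}, $F(z)\sim c(1-z)^{-m}$ as $z\to1^-$, for some $c\neq0$ and $m\in\Z$. Since $(1-z^k)/(1-z)\to k$, we get
\begin{equation}\label{ratio}
\lim_{z\to1^-}\frac{F(z)}{F(z^k)}=k^m.
\end{equation}
If $\lambda_F$ exists, insert \eqref{eig} into the same quotient. The factor $C(z)=C(z^k)$ cancels and the limit is $k^{\log_k\lambda_F}=\lambda_F$. Thus $\lambda_F=k^m$, and (i) fails. Next, divide \eqref{MFE} by $F(z^{k^d})$ and let $z\to1^-$. By \eqref{ratio} this gives $\sum_{i=0}^d a_i(1)k^{m(d-i)}=0$. Thus $p_F(k^m)=0$, and (ii) fails too.
\end{proof}

\section{Rationality and the universal test}\label{sec3}

In this section all series are formal, and $\ord$ denotes the order at $z=0$. We use two textbook facts. The elements integral over a ring form a ring. And, by Gauss's lemma, if an element is integral over $\C[t]$, then its monic minimal polynomial over $\C(t)$ has coefficients in $\C[t]$.

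For an integer $D\geqslant0$, let $W_D$ be the set of $T\in\C[[z]]$ such that $T$ is integral over $\C[z]$ and $z^{-D}T$ is integral over $\C[1/z]$. By the first fact, $W_D$ is a $\C$-vector space. The second gives the usual Liouville inequality for function fields.

\begin{lemma}\label{liouville}
If $T\in W_D$ is nonzero and has degree $s$ over $\C(z)$, then $\ord T\leqslant Ds$.
\end{lemma}

\begin{proof}
Let $Y^s+b_1Y^{s-1}+\cdots+b_s$ be the minimal polynomial of $T$, so that $b_i\in\C[z]$ and $b_s\neq0$. The minimal polynomial of $z^{-D}T$ has constant term $z^{-Ds}b_s$, which must lie in $\C[1/z]$. Hence $\deg b_s\leqslant Ds$. Since $T$ divides $b_s$ in $\C[[z]]$, we have $\ord T\leqslant\ord b_s\leqslant Ds$.
\end{proof}

We apply this to the parts of a series supported on arithmetic progressions. The Mahler equation keeps their degrees over $\C(z)$ bounded.

\begin{theorem}[Nishioka's dichotomy]\label{dich}
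An algebraic $k$-Mahler function is rational.
\end{theorem}

\begin{proof}
Let $F(z)\neq0$ be such a function, of degree $e$ over $\C(z)$, and take $d$ minimal in \eqref{MFE}. As is well known, this forces $a_0(z)\neq0$. Otherwise, choose $0\leqslant j<k$ such that $a_d(z)$ has a term with exponent congruent to $j$ modulo $k$. Keeping only the terms of \eqref{MFE} with exponents in that class, dividing by $z^j$, and replacing $z^k$ by $z$ would give a shorter equation.

For $n\geqslant0$, consider the subfield
$$K_n:=\C\big(z,F(z^{k^n}),\ldots,F(z^{k^{n+d-1}})\big)$$
of $\C((z))$. Each $F(z^{k^i})$ has degree at most $e$ over $\C(z)$, so $[K_n:\C(z)]\leqslant e^d$. Since $a_0(z)\neq0$, equation \eqref{MFE} with $z^{k^n}$ in place of $z$ gives $K_n\subseteq K_{n+1}$, so $F(z)\in K_n$ for every $n$. Also, if $\zeta^{k^n}=1$, then the substitution $z\mapsto\zeta z$ maps $K_n$ into itself, as one sees on the generators.

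Choose a nonzero polynomial $q(z)$ for which $G(z):=q(z)F(z)=\sum_{r\geqslant0}g(r)z^r$ is integral over $\C[z]$, say
$$G^e+c_1(z)G^{e-1}+\cdots+c_e(z)=0,$$
and let $D$ bound the degrees of the polynomials $c_i(z)$. Replacing $z$ by $\zeta z$, and then dividing by $z^{De}$, shows that $G(\zeta z)\in W_D$ for every root of unity $\zeta$.

Now let $r>De^d$ and pick $n$ with $k^n>r$. The series
$$T(z):=\frac1{k^n}\sum_{\zeta^{k^n}=1}\zeta^{-r}G(\zeta z)=g(r)z^r+g(r+k^n)z^{r+k^n}+\cdots$$
lies in $W_D\cap K_n$. So it has degree at most $e^d$ over $\C(z)$, while $\ord T\geqslant r>De^d$. Lemma~\ref{liouville} forces $T=0$, and in particular $g(r)=0$. Thus $G(z)$ is a polynomial.
\end{proof}

It remains to detect rationality. Here we follow the plan of \cite[Section 3]{BC2017}, except that one count bounds the numerator and the denominator together.

\begin{proposition}\label{degree}
If $P(z)$ and $Q(z)$ are coprime polynomials and $P(z)/Q(z)$ solves \eqref{MFE}, then $\delta:=\max\{\deg P,\deg Q\}\leqslant B$.
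\end{proposition}

\begin{proof}
We have
$$\frac{P(z^{k^d})}{Q(z^{k^d})}=-\sum_{i=0}^{d-1}\frac{a_i(z)P(z^{k^i})}{a_d(z)Q(z^{k^i})}.$$
Over the common denominator $a_d(z)\prod_{i<d}Q(z^{k^i})$, the right side is a quotient of polynomials of degree at most $H+\delta(1+k+\cdots+k^{d-1})$. The left side is in lowest terms. Hence $k^d\delta\leqslant H+\delta(1+k+\cdots+k^{d-1})$, which says that $\delta\leqslant B$.
\end{proof}

\begin{proof}[Proof of the universal test]
By Theorem~\ref{dich}, it suffices to show that $F(z)$ is rational exactly when the rows of $\mathbf{M}$ are dependent. For $Q(z)=q_0+\cdots+q_\kappa z^\kappa$, the entries of $(q_\kappa,\ldots,q_0)\mathbf{M}$ are the coefficients of $z^\kappa,\ldots,z^{\kappa+N}$ in $Q(z)F(z)$. So the rows are dependent if and only if there are polynomials $P$ and $Q\neq0$ with
\begin{equation}\label{pade}
\deg P<\kappa,\qquad\deg Q\leqslant\kappa,\qquad\ord(QF-P)>\kappa+N.
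\end{equation}
If $F(z)$ is rational, Proposition~\ref{degree} supplies such a pair.

Conversely, assume \eqref{pade}, and suppose that $E:=F-P/Q$ is nonzero. Then $v:=\ord E>N\geqslant H$. By \eqref{MFE},
$$S(z):=\sum_{i=0}^d a_i(z)E(z^{k^i})=-\sum_{i=0}^d a_i(z)\frac{P(z^{k^i})}{Q(z^{k^i})}.$$
Let $j$ be least with $a_j(z)\neq0$. In the first sum, the term $i=j$ has order at most $H+k^jv<k^{j+1}v$, and each later term has order at least $k^{j+1}v$. Hence $S\neq0$, and $\ord S\geqslant v>N$. But the second sum shows that $S(z)\prod_{i=0}^dQ(z^{k^i})$ is a polynomial of degree at most $N$. This is impossible, so $F=P/Q$.
\end{proof}

\section{Examples and remarks}\label{sec4}

We begin with a function that the original eigenvalue test excludes.

\begin{example}
The Thue--Morse series $T(z)=\prod_{n\geqslant0}(1-z^{2^n})$ solves $T(z)-(1-z)T(z^2)=0$. Here $a_1(1)=0$, and Bell and Coons turn to their universal test. But $p_T(\lambda)=\lambda$ vanishes at no power of $2$, so Theorem~\ref{main} already gives transcendence.
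\end{example}

Our proof of part (ii) does not pass through the existence of an eigenvalue. The next example shows that this matters.

\begin{example}\label{noeig}
Define $f(0)=1$, $f(2n)=f(n)$, $f(4n+1)=-2f(n)$, and $f(4n+3)=-f(2n+1)$. By induction $|f(n)|\leqslant n+1$, so the series $F(z)=1-2z-2z^2+2z^3-\cdots$ converges in $\D$. Comparing coefficients gives
$$F(z)-(1-z)F(z^2)+zF(z^4)=0,$$
and so $p_F(\lambda)=\lambda^2+1$. By Theorem~\ref{main}, $F(z)$ is transcendental.

The roots $\pm i$ of $p_F$ are distinct and nonzero. Yet neither is an eigenvalue, because \eqref{eig} would make the real quotient $\rho(z):=F(z)/F(z^2)$ tend to $\pm i$. Nor is there a shorter equation. If there were, $\rho(z)$ would be rational and would have a limit $\ell\in[-\infty,\infty]$ as $z\to1^-$. The identity $\rho(z^2)(\rho(z)-1+z)=-z$ would then give $\ell^2=-1$.
\end{example}

\begin{remark}
Example~\ref{noeig} shows that \cite[Theorem 1]{BC2017}, which asserts \eqref{eig} whenever $p_F$ has distinct roots, needs a further hypothesis. The main theorem \cite[Theorem 2]{BC2017} assumes that $\lambda_F$ exists and is unaffected, and Theorem~\ref{main} confirms the whole test. For precise radial asymptotics of particular classes of Mahler functions, see Brent, Coons, and Zudilin \cite{BCZ}, Poulet and Rivoal \cite{PR}, and Coons and Lind \cite{CL}.
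\end{remark}

\begin{remark}
Part (ii) of the eigenvalue test holds for every nonzero formal solution of \eqref{MFE}, with no assumption of convergence: in the proof of Theorem~\ref{main}, use Theorem~\ref{dich} in place of Theorem~\ref{mero}. As for the universal test, our concern has been its proof and not its running time. A faster way to decide rationality is given by Chyzak, Dreyfus, Dumas, and Mezzarobba \cite[Section 3.6]{CDDM}.
\end{remark}

\end{document}
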